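# Propagation failure in channels with deep, finely spaced corrugations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a bistable reaction-diffusion front can travel through a channel whose wall is corrugated on a very short period $L$. The channel width and the corrugation depth are arbitrary, and the wall slope is not assumed small. The outcome is decided by the sign of a number $\Lambda$, obtained from an ordinary differential equation for a single groove. For $\Lambda<0$, every front is blocked at all sufficiently small $L$. For $\Lambda>0$, every front advances with a velocity bounded below independently of $L$. Hence the interval of periods with propagation failure need not have a lower edge, and an effective diffusion constant need not describe short periods. In the Schlögl model this persistent failure occurs for a range of excitation thresholds precisely when the grooves exceed a critical depth. That depth is about $0.555$ front widths for rectangular grooves and below $0.78$ front widths for a sinusoidal wall. For deep grooves we obtain the critical bottleneck width in closed form.

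## I. Introduction

A front between two stable states carries a switch through a spatially extended medium, such as a catalytic surface, a nerve fiber or a population. If the medium is confined, its walls can slow the front down or stop it. For periodically corrugated channels, the basic question is which combinations of period, width and kinetics allow propagation.

Martens, Löber and Engel [1] studied this question for gently sloping walls. They reduced the channel to a one-dimensional equation and derived an equation of motion for the front. For the Schlögl model they found failure in a finite interval of $L/l$, where $L$ is the period and $l$ the front width. For $L\ll l$ they found that the front moves again, with the velocity $c_0\sqrt{D_{\rm eff}/D}$ of Luther's law. Here $c_0$ is the free velocity and $D_{\rm eff}$ depends on the geometry alone. The same picture was obtained for tubes [2] and supported by homogenization of the one-dimensional equation [3]. These reductions assume that the concentration is nearly uniform across the channel.

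For the unreduced equation, there are separate sufficient conditions for blocking and for propagation in widening cylinders, periodic domains, funnels and perforated walls [4–8]. Approximate thresholds have been proposed recently [9]. When all geometric lengths shrink together, homogenization yields traveling fronts [10]. For sharp interfaces, which correspond to the opposite ordering $l\ll L$, fine saw-toothed walls can block a front [11]. To our knowledge, no sharp criterion has been given for $L\ll l$ when the corrugation depth is comparable to $l$ or larger.

Here we derive such a criterion for the full equation. Each groove is a small bistable system driven by the concentration at its mouth. A deep groove switches abruptly, and the energy released in the jump is lost to the front. The loss per unit length does not vanish with $L$, and we compute it exactly.

Several ingredients are known. The linear limit problem for comb-shaped domains is due to Brizzi and Chalot [12]; see also [13]. Pinning by discontinuous steady states occurs in nonlocal equations [14,15] and in systems with a hysteretic, nondiffusing component [16]. Wetting of rough surfaces shows a related hysteresis [17]. We also use monotone iteration [18] and, as in [5], construct blocking states by minimizing an energy.

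Section II states and proves the criterion. Section III gives the critical groove depth of the Schlögl model, Sec. IV treats deep grooves, and Sec. V concludes.

## II. Statement of the problem

In units where the diffusion constant is one, we consider

$$
\partial_tu=\Delta u+f(u)\quad\text{in }\Omega_L=\{(x,y):0<y<\omega(x/L)\},\qquad \partial_nu=0\quad\text{on }\partial\Omega_L. \tag{1}
$$

The kinetics $f$ is Lipschitz, vanishes at $0$, $a$ and $1$, and is negative on $(0,a)$ and positive on $(a,1)$. We set $F(u)=\int_0^uf$ and assume $F(1)>0$, so that the state $1$ invades in a straight channel. The zero of $F$ in $(a,1)$ is denoted by $u_*$.

The profile $\omega$ has period one, minimum $\omega(0)=b>0$ and supremum $W=b+h$. Thus $b$ is the bottleneck width and $h$ the groove depth. There is one groove per period: for $b\le y<W$, the set $I(y)=\{X\in(0,1):\omega(X)>y\}$ is a nonempty open interval. Its length

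$$
\theta(y)=|I(y)| \tag{2}
$$

is nonincreasing and right-continuous, and we put $\theta(W)=0$. The wall may have vertical pieces, provided $\Omega_L$ is a Lipschitz domain. We call the strip $0<y<b$ the *core*.

A solution is *front-like* if $0\le u\le1$ and its initial value tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly across the channel. All comparison functions below remain valid in the three-dimensional channel $\Omega_L\times(0,H)$ of Ref. [1], so the results hold there as well.

The steady states of one groove with mouth concentration $s$ solve

$$
(\theta V')'+\theta f(V)=0\quad(b<y<W),\qquad V(b)=s,\qquad \theta V'\to0\ \text{ as }y\to W. \tag{3}
$$

There may be several solutions. Let $V_s$ be the smallest one. We define its flux into the core and the integrated flux by

$$
g(s)=\theta V_s'(b)=\int_b^W\theta f(V_s)\,dy,\qquad G(s)=\int_0^sg, \tag{4}
$$

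and set

$$
\boxed{\ \Lambda=b\,F(1)+G(1).\ } \tag{5}
$$

**Theorem.**

(i) *If $\Lambda<0$, there is $L_0>0$ such that for all $L<L_0$ every front-like solution is blocked: for some $X$, we have $u\le a/2$ for all $x\ge X$ and all $t\ge0$.*

(ii) *If $\Lambda>0$, there are $L_0>0$ and $c_1>0$ such that for all $L<L_0$ every front-like solution converges to $1$, uniformly in $x\le c_1t$, as $t\to\infty$.*

The number $G(1)$ depends on the groove and the kinetics but not on $b$. The critical bottleneck width is therefore

$$
b_c=-G(1)/F(1). \tag{6}
$$

The next four subsections prove the theorem. Differential equations and inequalities are understood weakly. We use the comparison principle for bounded solutions and the standard energy and Hölder estimates [19].

### A. Single groove – minimal branch

Extend $f$ by $-u$ for $u<0$ and by $1-u$ for $u>1$. Fix $K\ge1+\operatorname{Lip}f$, so that $\Phi(u)=Ku+f(u)$ has slope at least one.

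For a bounded source $\varphi$, the equation $-\theta^{-1}(\theta V')'+KV=\varphi$ with the boundary conditions of (3) has the solution $V=s\chi+\mathcal T\varphi$. The operator $\mathcal T$ preserves order, $\mathcal TK=1-\chi$, and $0<\chi_0\le\chi\le1$ with $\chi_0=\chi(W)$. Since $\theta$ is nonincreasing, $|V'|\le h\|\varphi-KV\|_\infty$. Green's identity gives

$$
\theta V'(b)=\int\theta\chi\varphi\,dy-\kappa s,\qquad \kappa=K\int\theta\chi\,dy. \tag{7}
$$

For $-1\le s\le2$, define

$$
V^0_s=-1,\qquad V^{N+1}_s=s\chi+\mathcal T\Phi(V^N_s). \tag{8}
$$

The iterates are continuous in $s$, nondecreasing in $s$ and $N$, and at most $2$. They converge uniformly in $y$ to a solution of (3). Any supersolution of (3) with values at least $-1$ and mouth value at least $s$ lies above all iterates. All solutions are at least $\min(s,0)$, so the limit is $V_s$.

In particular, $V_0\equiv0$, $V_1\le1$, and $V_s\le s$ for $0\le s\le a$. From $V_s=s\chi+\mathcal T\Phi(V_s)$ we obtain

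$$
V_{s'}\ge V_s+(s'-s)\chi\qquad(s'>s). \tag{9}
$$

The continuous nondecreasing functions $m_N(s)=\int\theta\chi\Phi(V^N_s)\,dy$ increase to

$$
m(s)=\int\theta\chi\Phi(V_s)\,dy=g(s)+\kappa s .
$$

Hence $g$ is left-continuous and can only jump upward.

Multiplying (3) by $\theta V'$ and integrating from $y$ to $W$ gives

$$
\tfrac12(\theta V')^2(y)+\theta(y)^2F(V(y))=\int_{(y,W]}F(V)\,d\mu,\qquad d\mu=-d(\theta^2)\ge0. \tag{10}
$$

Add to $\mu$ an atom of mass $1-\theta(b)^2$ at $b$. It is then a probability measure on $[b,W]$, and

$$
P(s):=\tfrac12g(s)^2+F(s)=\int F(V_s)\,d\mu. \tag{11}
$$

**Lemma 1.** *Let $0\le s\le1$ and $E(V)=\int\theta\,[\tfrac12V'^2-F(V)]\,dy$.*

(a) *Either $V_s\le u_*$ throughout the groove, or $V_s>a$ throughout the groove.*

(b) *$E(V_s)\le-G(s)$.*

*Proof.* (a) Suppose the maximum of $V_s$ exceeds $u_*$ and is attained at $y_0<W$. Then $F(V_s)$ is also maximal there. The measure $\mu$ gives $(y_0,W]$ the mass $\theta(y_0)^2$ and charges every neighborhood of $W$. Equation (10) at $y_0$ therefore forces $V_s(W)=V_s(y_0)$. So the maximum is always attained at the tip, and $V_s(W)>u_*$.

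Now suppose $V_s(y_1)\le a$ at some $y_1$. The constant $V_s(y_1)$ is a supersolution on $[y_1,W]$. By induction it bounds all iterates (8) there, which contradicts $V_s(W)>u_*$.

(b) For $s'>s$, start the iteration with mouth value $s'$ from $\psi=V_s+(s'-s)\chi$. By (9), the iterates increase to $V_{s'}$. Each step minimizes $\int\theta[\frac12V'^2+\frac K2V^2-\Phi(V_{\rm old})V]$ at fixed mouth value. Since $\Phi$ has a convex primitive, no step raises $E$. Thus

$$
E(V_{s'})\le E(\psi)=E(V_s)-g(s)(s'-s)+O\big((s'-s)^2\big).
$$

Summing over ever finer partitions of $[0,s]$ proves (b). ∎

In the second case of (a), $\theta V_s'(y)=\int_y^W\theta f(V_s)\ge0$, and $g(s)>0$ unless $s=1$. In particular $V_1\equiv1$. With (9) this gives

$$
g(s)\ge\frac\kappa K|s|\quad(s\le0),\qquad g(s)\le-\frac\kappa K(s-1)\quad(s\ge1). \tag{12}
$$

Lemma 1 also explains the criterion. With the mean channel width $\langle\omega\rangle=b+\int\theta$, we have

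$$
\Lambda=\langle\omega\rangle F(1)-\mathcal D,\qquad \mathcal D=-G(1)-E(V_1)\ge0. \tag{13}
$$

Along a smooth arc of the branch $V_s$, one has $dE/ds=-g$. If the branch consists of finitely many smooth arcs, $\mathcal D$ is therefore the sum of the energy drops at its jumps.

### B. Asymptotic analysis – short-period limit

For a bounded source $\varphi$ on $\mathbb R\times(0,W)$, let $R_L\varphi$ be the bounded solution of $-\Delta w+Kw=\varphi$ in $\Omega_L$ with no-flux conditions.

The limit operator $w=R\varphi$ is defined as follows. In the core, $w$ is the bounded solution of

$$
-\Delta w+Kw=\varphi,\qquad w_y|_{y=0}=0,\qquad (w_y+\kappa w)|_{y=b}=q(x):=\int\theta\chi\varphi(x,\cdot)\,dy. \tag{14}
$$

Above the core,

$$
w(x,\cdot)=w(x,b)\chi+\mathcal T\varphi(x,\cdot). \tag{15}
$$

Both operators preserve order and map $1$ to $1/K$. Comparison with $e^{\pm x\sqrt{K/2}}$ shows that the influence of a source on $R\varphi$ decays exponentially with the axial distance.

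Convergence in the mean, as in [12,13], is not enough here, because we must rule out the premature switching of even one groove. Call $\varphi$ *admissible* if, above the core, it is independent of $x$ within each cell $jL\le x<(j+1)L$.

**Lemma 2.** *As $L\to0$, $\|R_L\varphi-R\varphi\|_{L^\infty(\Omega_L)}\to0$, uniformly over admissible sources with $|\varphi|\le1$.*

*Proof.* Let $w=R_L\varphi$, so that $|w|\le1$ and $|\Delta w|\le2$. Constants $C$ do not depend on $L$ or $\varphi$.

*Step 1: a maximum principle.* The function $B=2Wy-y^2$ satisfies $-\Delta B=2$. It also satisfies $\partial_nB\ge0$ on the corrugated wall, whose outward normal never points downward. Let $D\subset\Omega_L$ be bounded and open, lying above a height $y_1>0$, and let $\Gamma=\partial D\cap\Omega_L$. The maximum principle for $\pm w-B$ gives

$$
\inf_\Gamma w-2W(y-y_1)\le w(x,y)\le\sup_\Gamma w+2W(y-y_1)\quad\text{in }D. \tag{16}
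$$

*Step 2: continuity at the mouths.* We use the Courant–Lebesgue argument. Fix $x_0$, a small $\rho>0$, and $L<\rho/2$. Testing with $w$ times a squared cutoff in $x$ shows that $\int|\nabla w|^2\le C$ over $\Omega_L\cap\{|x-x_0|<2\}$.

Let $e(r)$ be the integral of $|\nabla w|^2$ along the four lines $x=x_0\pm r$ and $y=b\pm r$ within this region. Then $\int_0^1e(r)\,dr\le C$. Hence $re(r)\le C/|\ln\rho|$ for some $r\in(\rho,\sqrt\rho)$.

Form a curve from the segment $\{|x-x_0|\le r,\ y=b-r\}$ and the parts of $\{x=x_0\pm r,\ |y-b|\le r\}$ inside $\Omega_L$. If a vertical side reaches the height $b+r$ inside a groove, add the horizontal section of that groove at this height. The curve is connected and has length at most $7r$. By the Cauchy–Schwarz inequality, the oscillation of $w$ on it is at most $C|\ln\rho|^{-1/2}$.

Let $D$ be $\Omega_L\cap\{|x-x_0|<r,\ y>b-r\}$ with the parts of the at most two sectioned grooves at heights $y\ge b+r$ removed. Then $\partial D\cap\Omega_L$ lies on the curve. By (16),

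$$
|w(x,y)-w(x',y')|\le C\big(|\ln\rho|^{-1/2}+|y-b|+|y'-b|\big) \tag{17}
$$

whenever $|x-x_0|,|x'-x_0|<\rho/2$ and $y,y'>b-\rho$.

*Step 3: compactness in the core.* Take $L_n\to0$ and admissible $\varphi_n$, and write $w_n=R_{L_n}\varphi_n$. We may shift each source by whole periods. It therefore suffices to show that $w_n-R\varphi_n\to0$ uniformly on bounded sets along a subsequence.

By (17) and the elliptic estimates away from $y=b$, a subsequence of $w_n$ converges in the core, locally uniformly up to $y=b$ and weakly in $H^1_{\rm loc}$. The limit $w_\infty$ is continuous. We may also assume that $\varphi_n$ in the core and the functions $q_n$ of (14) have weak-$*$ limits $\varphi_\infty$ and $q_\infty$.

*Step 4: individual grooves.* Take any sequence of grooves $j_n$ with $j_nL_n\to x_0$. Pass to a subsequence along which their sources converge weak-$*$ to $\hat\varphi(y)$, and put $X=x/L_n-j_n$.

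For small $d>0$, test in this groove alone with $w_n$ times a squared cutoff in $y$. This yields

$$
\iint_{y>b+d}\big(L_n^{-2}|\partial_Xw_n|^2+|\partial_yw_n|^2\big)\,dX\,dy\le C_d. \tag{18}
$$

Each section $I(y)$ is an interval, so any weak limit is a function $V(y)$. Test functions of $y$ alone give $\theta V'(y)=\int_y^W\theta(\hat\varphi-KV)$. By (17),

$$
|w_n-w_\infty(x_0,b)|\le C(y-b)+o(1)
$$

in the groove. Hence $V=w_\infty(x_0,b)\chi+\mathcal T\hat\varphi$, which is Lipschitz.

The convergence is uniform. By (18), every subinterval of $(b+d,W-d)$ of length $d$ contains a height at which the oscillation of $w_n$ across the groove is $O(L_n)$. The averages of $w_n$ over the fixed interval $I(W-d)$ are bounded in $H^1(b+d,W-d)$, so they converge uniformly to $V$. Thus $w_n-V\to0$ uniformly on the selected sections.

Apply (16) between consecutive sections and above the last one, and apply (17) below the first. This gives $\limsup_n\sup|w_n-V|\le Cd$, and $d$ is arbitrary. Since $\mathcal T$ is compact, we conclude that

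$$
w_n-w_\infty(x,b)\chi-\mathcal T\varphi_n(x,\cdot)\to0 \tag{19}
$$

uniformly over all grooves in a bounded range of $x$.

*Step 5: the boundary condition.* Let $\eta$ be smooth and compactly supported in the closed core. Extend it into groove $j$ by interpolating linearly in $y$, from $\eta(x,b)$ at $y=b$ to the constant $\eta(jL_n,b)$ for $y\ge b+L_n$.

In the grooves, the gradient of the extension is bounded and is supported in a layer of thickness $L_n$. It contributes $O(L_n^{1/2})$ to the weak equation for $w_n$. By (19) and (7), the integral of $\varphi_n-Kw_n$ over groove $j$ is

$$
L_n\big[q_n(jL_n)-\kappa w_\infty(jL_n,b)+o(1)\big].
$$

Therefore $w_\infty$ solves (14) with data $\varphi_\infty$ and $q_\infty$.

The functions $R\varphi_n$ are uniformly Hölder continuous in the core. Bounded solutions of (14) are unique, so $R\varphi_n$ converges there locally uniformly to the same $w_\infty$. Comparing (19) with (15) completes the proof. ∎

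### C. Variational method – steady states of the core

If all grooves are on the minimal branch, the core is subject to the boundary condition $u_y=g(u)$ at $y=b$. The associated energy of a transverse profile $v$ is

$$
\mathcal E(v)=\int_0^b\big[\tfrac12v'^2-F(v)\big]dy-G(v(b)),\qquad \mathcal E(0)=0,\quad\mathcal E(1)=-\Lambda. \tag{20}
$$

The next lemma shows that partially invaded profiles play no role. This is what makes the criterion explicit for cores of any width.

**Lemma 3.** *Among profiles with values in $[-\frac12,\frac32]$, the unique minimizer of $\mathcal E$ is $v\equiv0$ if $\Lambda<0$, and $v\equiv1$ if $\Lambda>0$.*

*Proof.* A minimizer $v$ exists. By (12) and truncation, it takes values in $[0,1]$. It satisfies $v''+f(v)=0$ and $v'(0)=0$.

Put $s=v(b)$. One-sided variations give $g(s+)\le v'(b)\le g(s-)$. Since $g$ only jumps upward, $v'(b)=g(s)$. Hence $\frac12v'^2+F(v)\equiv P(s)$.

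Suppose first that $V_s\le u_*$. Then $F(V_s)\le0$, and (11) gives $F(v)\le P(s)\le0$. By Lemma 1(b),

$$
\mathcal E(v)\ge\int_0^b\big[\tfrac12v'^2-F(v)\big]dy+E(V_s)\ge0 .
$$

Minimality forces equality. Then $v$ is a constant with $F(v)=f(v)=0$, so $v\equiv0$.

Suppose next that $V_s>a$ and $s<1$, so that $v'(b)=g(s)>0$. Continue $v$ beyond $b$ as a solution of its differential equation. For small $\tau>0$, put $v_\tau=v(\cdot+\tau)$ and $s_\tau=v(b+\tau)>s$.

We have $V_{s_\tau}\ge V_s>a$, and $F$ increases on $[a,1]$. Equation (11) therefore gives $P(s_\tau)\ge P(s)$, that is, $g(s_\tau)\ge v'(b+\tau)>0$. For almost every small $\tau$,

$$
\frac{d}{d\tau}\mathcal E(v_\tau)=v'(b+\tau)\big[v'(b+\tau)-g(s_\tau)\big]-v'(\tau)^2\le-v'(\tau)^2<0 .
$$

The last inequality holds because $v$ is not constant, so $v''(0)\ne0$. This contradicts minimality.

Finally, if $s=1$, then $v'(b)=0$ and $v\equiv1$. Every minimizer is thus $0$ or $1$, and (20) decides between them. ∎

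We will replace $g$ by continuous approximations $\gamma$. Write $\mathcal E_\gamma$ for the corresponding energy.

**Lemma 4.** *Let $J=[\beta_1,\beta_2]\supset[0,1]$, and let $\gamma$ be continuous on $J$ with $\gamma(\beta_1)\ge0\ge\gamma(\beta_2)$. Suppose all $J$-valued minimizers of $\mathcal E_\gamma$ are at uniform distance less than $\nu$ from a constant $v_0$. For $\beta\in\{\beta_1,\beta_2\}$, there is a uniformly continuous $J$-valued function $\psi$ on the closed core with the following properties:*

- *$\psi=\beta$ for $x\le0$;*
- *for $x>0$, $\Delta\psi+f(\psi)=0$, $\psi_y|_{y=0}=0$ and $\psi_y|_{y=b}=\gamma(\psi)$;*
- *$|\psi-v_0|\le\nu$ for large $x$.*

*Proof.* Among $J$-valued functions with $\psi(0,\cdot)=\beta$, minimize

$$
\int_0^\infty\Big[\tfrac12\int_0^b\psi_x^2\,dy+\mathcal E_\gamma(\psi(x,\cdot))-\min\mathcal E_\gamma\Big]dx .
$$

The integrand is nonnegative. Interpolating from $\beta$ to a minimizer of $\mathcal E_\gamma$ gives a finite value, so the direct method applies.

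Extend $f$ and $\gamma$ by constants outside $J$. Truncation to $J$ then does not raise the functional, so the minimizer solves the stated equations. It is uniformly Hölder continuous, as is seen near $x=0$ by odd reflection of $\psi-\beta$.

By compactness, there is $\nu'<\nu$ such that $\mathcal E_\gamma-\min\mathcal E_\gamma$ is bounded below by a positive constant on profiles at distance at least $\nu'$ from $v_0$. If the last property failed, uniform continuity would make the functional infinite. ∎

If $\gamma\to g$ in $L^1(J)$ and $J\subset[-\frac12,\frac32]$, then $\mathcal E_\gamma\to\mathcal E$ uniformly. By Lemma 3 and compactness, the hypothesis on the minimizers then holds for any prescribed $\nu$, with $v_0=0$ if $\Lambda<0$ and $v_0=1$ if $\Lambda>0$.

### D. Comparison method – blocking and propagation

Let $\zeta(y)>0$ solve $\zeta''=K\zeta$ on $[0,b]$, with $\zeta'(0)=0$ and $\zeta'(b)+\kappa\zeta(b)=1$.

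**Blocking ($\Lambda<0$).** Set $J=[0,\frac32]$, $\nu=a/4$, and

$$
m_+(s)=\epsilon+\frac1\epsilon\int_{s+2\epsilon}^{s+3\epsilon}m,\qquad\gamma(s)=m_+(s)-\kappa s .
$$

As $\epsilon\to0$, $\gamma\to g$ in $L^1(J)$. For small $\epsilon\le a/4$, we have $\gamma(0)>0>\gamma(\frac32)$ by (12). Fix such an $\epsilon$ for which Lemma 4 applies with $\beta=\frac32$ and $v_0=0$, and let $\psi$ be the resulting function.

Define $\Psi=\psi$ in the core. Above the core, in cell $j$, define

$$
\Psi=V_{s_j},\qquad s_j=\psi(jL,b)+\epsilon .
$$

The source $\Phi(\Psi)$ is admissible. Let $w=R\Phi(\Psi)$.

For small $L$, the function $\psi(\cdot,b)$ varies by at most $\epsilon/2$ over a cell. The boundary datum in (14) then obeys

$$
q(x)=m(s_j)\le m_+(\psi(x,b))-\epsilon .
$$

Since $K\beta\ge\Phi(\psi)$ and $\kappa\beta\ge m_+(\psi)$, comparison gives $w\le\beta-\epsilon\zeta$ in the whole core. A second comparison, on $x>0$, gives $w\le\psi-\epsilon\zeta$. In the grooves, (15) yields

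$$
w=V_{s_j}-\big(s_j-w(x,b)\big)\chi\le\Psi-\tfrac12\epsilon\chi_0 .
$$

We also need lower bounds. We have $\Psi\ge0$ in the core and, by (9), $\Psi\ge\epsilon\chi_0$ in the grooves. Moreover, $\Psi\ge1+\chi_0/2$ for $x<0$. Hence there are $e_0,X_0>0$, independent of $L$, such that

$$
2e_0\le w\le\Psi-e_0\quad\text{everywhere},\qquad w\ge1+e_0\quad\text{for }x\le-X_0 .
$$

By Lemma 2, for small $L$ the function $\bar u=R_L\Phi(\Psi)$ satisfies $e_0\le\bar u\le\Psi$ everywhere and $\bar u\ge1$ for $x\le-X_0$. It obeys the no-flux condition, and

$$
-\Delta\bar u-f(\bar u)=\Phi(\Psi)-\Phi(\bar u)\ge0 .
$$

Thus $\bar u$ is a stationary supersolution of (1) at finite $L$. Any front-like initial value lies below a translate of $\bar u$ by whole periods. For large $x$, we have $\bar u\le\Psi\le\nu+\epsilon\le a/2$. This proves (i).

**Propagation ($\Lambda>0$).** The iterates $V^N_1$ converge uniformly to $1$. We can therefore fix $N_0$ and $\nu<(1-a)/2$ such that $V^N_s\ge(1+a)/2$ whenever $N\ge N_0$ and $s\ge1-2\nu$. Set $J=[-\frac12,1]$ and

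$$
m_-(s)=m_N(s-\epsilon)-\epsilon,\qquad\gamma(s)=m_-(s)-\kappa s .
$$

Choose $\epsilon\le\nu$ small and then $N\ge N_0$ large. Then $\gamma$ is close to $g$ in $L^1(J)$, and (12) gives $\gamma(-\frac12)>0>\gamma(1)$. Lemma 4, reflected in $x$, provides $\psi$ with $\psi=-\frac12$ for $x\ge0$ and $\psi\ge1-\nu$ far to the left.

Define $\Psi=\psi$ in the core and $\Psi(x,\cdot)=V^N_{s(x)}$ above it, where $s(x)=\psi(x,b)-\epsilon$. This function is uniformly continuous in $x$ and independent of $L$.

For $w=R\Phi(\Psi)$, the boundary datum is $q=m_-(\psi)+\epsilon$. The same two comparisons as before give $w\ge\psi+\epsilon\zeta$ in the core. In the grooves,

$$
w=V^{N+1}_{s(x)}+\big(w(x,b)-s(x)\big)\chi\ge\Psi+\epsilon\chi_0 .
$$

Furthermore, $\Psi\le1$ in the core, $\Psi\le1-\epsilon\chi_0$ in the grooves, and $\Psi\le-\chi_0/2$ for $x>0$. Hence there are $e_0,X_0>0$ such that

$$
\Psi+e_0\le w\le1-e_0\quad\text{everywhere},\qquad w\le-e_0\quad\text{for }x\ge X_0 .
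$$

Mollify $\Phi(\Psi)$ in $x$ to obtain $\Theta$ with $|\Theta-\Phi(\Psi)|\le e_0/4$ and $|\partial_x\Theta|\le M$. Put

$$
\underline u(t)=R_L\big[\Theta(\cdot-ct,\cdot)\big],\qquad c=\frac{Ke_0}{4M}.
$$

Every translate of $\Theta$ differs from an admissible source by at most $ML$. By Lemma 2, for small $L$ and all $t$,

$$
|\underline u(x,y,t)-w(x-ct,y)|\le e_0/2 .
$$

Since $|\partial_t\underline u|\le cM/K$ and $\Phi$ has slope at least one,

$$
\partial_t\underline u-\Delta\underline u-f(\underline u)=\partial_t\underline u+\Theta-\Phi(\underline u)\le\frac{e_0}4+\frac{e_0}4-\frac{e_0}2=0 .
$$

Thus $\underline u$ is a subsolution moving at a velocity $c$ that does not depend on $L$. It is at most $1-e_0/2$, and initially it is negative far to the right. A translate by whole periods therefore lies below any front-like solution. It follows that $u\ge(1+a)/2$ for $x\le ct-X$, with some constant $X$.

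Take $c_1=c/2$ and any points with $x_n\le c_1t_n$ and $t_n\to\infty$. Shift the solution by $t_n$ in time and by the multiple of $L$ nearest to $x_n$. A subsequence converges locally uniformly to a solution defined for all times, with values in $[(1+a)/2,1]$. Comparison with $\dot u=f(u)$ shows that this limit equals $1$. This proves (ii). ∎

## III. Schlögl model

We now take $f=u(1-u)(u-a)$. In our units,

$$
F(1)=\frac{1-2a}{12},\qquad c_0=\frac{1-2a}{\sqrt2},\qquad l=\sqrt{32},
$$

where $l$ is the front width used in [1]. The construction (8) makes sense for all $0\le a\le\frac12$, with a common $K$. It defines a function $\Lambda(a)$ on this interval.

The function $\Lambda(a)$ is strictly decreasing. Indeed, $f$ decreases with $a$ on $[0,1]$, so $V_s$ and $m$ do not increase, while $F(1)$ strictly decreases.

It is also continuous. If $\|f_a-f_{a'}\|_\infty\le K\chi_0\epsilon$, the state $V_{s+\epsilon}$ for the threshold $a$ bounds all iterates (8) for the threshold $a'$. Hence $m_{a'}(s)\le m_a(s+\epsilon)+C\epsilon$. Integrating over $s$ and exchanging $a$ and $a'$ proves continuity.

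Finally, $\Lambda(0)>0$, because $f\ge0$ on $[0,1]$ when $a=0$.

### A. Propagation failure – critical groove depth

It remains to find the sign of $\Lambda(\frac12)$. Define the lowest eigenvalue of the groove by

$$
\lambda_1=\min_{\phi(b)=0}\frac{\int\theta\phi'^2\,dy}{\int\theta\phi^2\,dy}. \tag{21}
$$

**Corollary 1.** *If $\lambda_1\ge\frac14$, case (ii) of the theorem holds for every $a\in(0,\frac12)$. If $\lambda_1<\frac14$, then for every bottleneck width there is $a_c\in(0,\frac12)$ such that (ii) holds for $a<a_c$ and (i) holds for $a_c<a<\frac12$.*

*Proof.* Let $a=\frac12$. Then $1-V_{1-s}$ solves (3) with mouth value $s$ and flux $-g(1-s)$. By minimality and (7), we have $g(s)+g(1-s)\le0$, with equality exactly when this solution equals $V_s$. Moreover,

$$
\Lambda(\tfrac12)=\tfrac12\int_0^1\big[g(s)+g(1-s)\big]ds .
$$

Suppose $\lambda_1\ge\frac14$. On $[0,1]$, we have $f'<\frac14$ except at $u=\frac12$. A nonzero difference $\phi$ of two solutions of (3) would therefore satisfy $\int\theta\phi'^2<\frac14\int\theta\phi^2$, contradicting (21). The solutions coincide, and $\Lambda(\frac12)=0$.

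Suppose $\lambda_1<\frac14$. For small $d$, the shortened groove $(b+d,W)$ still has a lowest eigenvalue below $\frac14$. Let $\phi>0$ be its eigenfunction. Since $f(\frac12-p)=-p/4+p^3$, the function $U=\frac12-\tau\phi$ is a supersolution there for small $\tau>0$.

Continue $U$ to $y=b$ by solving the differential equation in (3), with continuous value and flux. The flux is negative at $b+d$. Because $|f(U)|\le\frac14|U-\frac12|$, it remains negative on $[b,b+d]$ if $d^2<4\theta(b+d)$. Thus $U(b)>\frac12>U(W)$.

For all $s$ near $\frac12$, it follows that $V_s(W)<\frac12<1-V_{1-s}(W)$. Hence $\Lambda(\frac12)<0$. Continuity and strict monotonicity of $\Lambda(a)$ complete the proof. ∎

For a fixed groove shape, $\lambda_1$ is proportional to $h^{-2}$. The condition $\lambda_1<\frac14$ therefore reads $h>h_c$. Rectangular grooves have $\lambda_1=\pi^2/4h^2$, so

$$
h_c=\pi\approx0.555\,l, \tag{22}
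$$

whatever fraction of the period they occupy.

No shape has a smaller critical depth. The positive eigenfunction of (21) obeys $\phi'(y)\le\lambda_1\int_y^W\phi$, because $\theta$ is nonincreasing. Multiplying by $\cos[\pi(y-b)/2h]$ and integrating gives $\lambda_1\ge\pi^2/4h^2$.

For the sinusoidal wall of Ref. [1], $\omega(X)=b+h\sin^2\pi X$. The trial function $\phi=y-b$ gives

$$
\lambda_1\le\frac{3\langle\sin^2\pi X\rangle}{h^2\langle\sin^6\pi X\rangle}=\frac{24}{5h^2},\qquad\text{so}\qquad0.55\,l<h_c<0.78\,l. \tag{23}
$$

A sinusoidal corrugation deeper than $0.78\,l$ thus blocks all fronts with $a_c<a<\frac12$ at all sufficiently short periods. The value $a_c$ is independent of $L$, and it lies below $\frac12$ however wide the bottleneck is.

This delimits the short-period picture of Ref. [1]. The simulations testing Luther's law there have $h<0.1\,l$, well below $h_c$, and are consistent with our result. For $\Lambda<0$, however, the failure interval extends down to $L=0$, whereas Luther's law predicts a positive velocity. The slope-corrected diffusivity of Ref. [1] cannot be extrapolated to this limit either. It tends to zero as $L\to0$ at any fixed amplitude, while for $\Lambda>0$ the velocity stays above $c_1$.

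## IV. Deep-groove regime – closed formula

We return to general bistable kinetics. Fix the groove shape by $\theta(y)=\vartheta((y-b)/h)$, and let $\vartheta_0=\vartheta(0)$ be the open fraction at the mouth. The sinusoid has $\vartheta_0=1$.

**Corollary 2.** *As $h\to\infty$, the critical bottleneck width (6) converges to*

$$
b_\infty=\frac{\vartheta_0}{F(1)}\left[\int_0^{u_*}\sqrt{-2F(s)}\,ds-\int_{u_*}^1\sqrt{2\big(F(1)-F(s)\big)}\,ds\right]. \tag{24}
$$

*Proof.* By (10) and (11), the fluxes are bounded uniformly in $h$. Along subsequences, $V_s$ converges locally to a bounded solution of $V''+f(V)=0$ on $y>b$, and $g(s)\to\vartheta_0V'(b)$.

For $u_*<s<1$, Lemma 1 shows that $V$ is nondecreasing and exceeds $a$. It therefore tends to $1$, and $V'(b)=\sqrt{2(F(1)-F(s))}$.

For $0<s<u_*$, choose $0<\sigma<\min(a,s)$ so small that $F<F(\sigma)$ on $(\sigma,s]$. For small $\epsilon>0$, the equation $U_0''+f(U_0)+\epsilon=0$ then has a solution that descends from $U_0(b)=s$ to $\sigma$. It arrives with zero slope at a finite height $y_1$.

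Define $U$ by $\theta U'=\vartheta_0U_0'$ on $(b,y_1)$ and $U=\sigma$ for $y\ge y_1$. Then $U(b)\ge s$, and $U\to U_0$ uniformly on $[b,y_1]$ as $h\to\infty$. For large $h$,

$$
-(\theta U')'=\vartheta_0\big[f(U_0)+\epsilon\big]\ge\theta f(U)\quad\text{on }(b,y_1).
$$

Hence $U$ is a supersolution and $V_s\le U$. The limit satisfies $V\le s$ everywhere and $0\le V\le\sigma<a$ beyond $y_1$. There it is convex and bounded, so it tends to $0$. Thus $V'(b)=-\sqrt{-2F(s)}$.

Dominated convergence in (4) gives (24). ∎

For the Schlögl model, both integrals are elementary. At the threshold $a=0.4$ used in Ref. [1], we have $u_*=\frac23$ and $F(1)=\frac1{60}$, so

$$
b_\infty=\frac{60\,\vartheta_0}{\sqrt2}\left[\int_0^{2/3}s\sqrt{(\tfrac23-s)(\tfrac65-s)}\,ds-\int_0^{1/3}s\sqrt{s^2-\tfrac{32}{15}s+\tfrac65}\,ds\right]\approx1.62\,\vartheta_0\approx0.29\,\vartheta_0\,l .
$$

As $a\to\frac12$, the bracket in (24) tends to $\sqrt2/12$, and hence $c_0b_\infty\to\vartheta_0$. This limit has a geometric reading. A circular front of radius $1/c_0$ that meets the flat wall at a right angle spans the width $b=\vartheta_0/c_0$ when its contact angle $\alpha$ at the grooved wall obeys $|\cos\alpha|=\vartheta_0$. This is the Cassie–Baxter angle of a neutral wall with unfilled grooves [20].

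## V. Conclusion

For short periods, the fate of a bistable front in a corrugated channel is decided by $\Lambda=bF(1)+G(1)$. This number is the bulk driving force minus the energy lost when the grooves switch. The criterion holds for the unreduced equation, for any width and depth, and for every bistable kinetics with $F(1)>0$. It depends on the wall only through $b$ and $\theta$, so it is the same for both directions of travel.

The interval of propagation failure found in Ref. [1] is bounded away from $L=0$ when $b>b_c$, and it extends to $L=0$ when $b<b_c$. In the Schlögl model, the second case occurs for some excitation thresholds exactly when the grooves are deeper than $h_c$. For deep grooves, $b_c$ is given by Eq. (24).

We have not decided the borderline case $\Lambda=0$. We have also not estimated $L_0$ or determined the limiting value of the velocity for $\Lambda>0$. The proof uses the comparison principle, so pulses in multicomponent systems would require a different method.
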